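\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\QS}{\mathcal{QS}}
\newcommand{\SQ}{\mathcal{SQ}}
\newcommand{\e}{\varepsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Sharp Exponents for Euclidean Quotients\\ of Finite Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $1<\alpha<2$ we determine, up to logarithmic factors, the largest $m$ such that every $n$-point metric space has an $m$-point quotient of a subset which embeds into Hilbert space with distortion $\alpha$. The answer is $n^{2/3}$ when $\alpha\ge\sqrt2$. Below $\sqrt2$ there are infinitely many phase transitions, and the exponent takes the values $\frac12,\frac25,\frac4{11},\ldots$, which tend to $\frac13$. We also solve the problem for subsets of quotients and for quotients, including the critical distortion $\sqrt2$ left open by Mendel and Naor, and we find the exponents for $\ell_p$ away from the transition points.
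\end{abstract}

\section{Introduction}

Milman's Quotient of Subspace Theorem \cite{milman} says that every finite dimensional normed space has a quotient of a subspace, of proportional dimension, at bounded distance from Euclidean space. Subspaces alone achieve only logarithmic dimension. The subspace problem was carried over to metric spaces by Bourgain, Figiel and Milman \cite{bfm}, and Bartal, Linial, Mendel and Naor \cite{blmn} showed that its answer changes from logarithmic to polynomial at distortion $2$. The metric version of the quotient problem, posed by Milman, was taken up by Mendel and Naor \cite{mn}. We begin with their definitions.

By a \emph{family} in a finite metric space $(M,d)$ we mean a collection $\U$ of disjoint nonempty subsets. Its \emph{quotient metric} is the shortest path metric for the weights $d(U,V)=\min\{d(x,y);\ x\in U,\ y\in V\}$.

\begin{definition}
A family with its quotient metric is a $QS$ space of $M$. It is a $Q$ space if it covers $M$, and a subset of a $Q$ space is an $SQ$ space. Let $\Q_p(\alpha,n)$, $\QS_p(\alpha,n)$, $\SQ_p(\alpha,n)$ be the largest $m$ such that every $n$-point metric space has a space of the respective type, with at least $m$ points, which $\alpha$-embeds (embeds with distortion at most $\alpha$) into $\ell_p$.
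\end{definition}

Adding the uncovered points to a family as singletons shortens no distance, so $\Q_p\le\QS_p\le\SQ_p$.

\begin{theorem}[\cite{mn}]
The functions $\QS_2(\alpha,n)$ and $\SQ_2(\alpha,n)$ are proportional to $n$ for $\alpha\ge2$. For $1<\alpha<2$ they lie between $n^{c(\alpha)}$ and $n^{C(\alpha)}$, where $0<c(\alpha),C(\alpha)<1$. The same holds for $\Q_2(\alpha,n)$ when $\alpha>\sqrt2$, whereas $\Q_2(\alpha,n)$ is bounded when $\alpha<\sqrt2$.
\end{theorem}

The exponents in this theorem are far apart. At distortion $1+\e$ the lower exponent in \cite{mn} has order $\e/\log^2(1/\e)$ for $\QS_2$ and order $\e$ for $\SQ_2$, while the upper exponent at distortion $2-\delta$ is $1-c\delta^2$. The behavior of $\Q_2(\sqrt2,n)$ was left open. We know of no later improvement of these bounds. Our main result gives the exponent for every $\alpha$. Throughout, the constants implicit in $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ depend only on $\alpha$ and $p$, and $n$ is large in terms of $\alpha$ and $p$.

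\begin{theorem}\label{thm:main}
For $1<\alpha<2$ define
$$
\gamma(\alpha)=\begin{cases} 2/3 & \sqrt2\le\alpha<2,\\
1/(3-2^{1-k}) & 2^{1/(2k+2)}\le\alpha<2^{1/(2k)},\quad k=1,2,\ldots\end{cases}
$$
Then, with an absolute constant $C$,
$$
\frac{n^{\gamma(\alpha)}}{(\log n)^C}\lesssim\QS_2(\alpha,n)\le\SQ_2(\alpha,n)\lesssim n^{\gamma(\alpha)}.
$$
For $\sqrt2\le\alpha<2$ the same bounds hold for $\Q_2(\alpha,n)$. One can take $C=1$ unless $\alpha$ is of the form $2^{1/(2k)}$.
\end{theorem}

Thus the exponent exceeds $1/3$ for every $\alpha>1$, and it jumps from $2/3$ to $1$ at $\alpha=2$; see Table~\ref{tb}. For $\alpha=1$ all three functions equal $3$ (Remark~\ref{rem:iso}).

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|c|c|}\hline
Distortion & $\cdots$ & $[2^{1/8},2^{1/6})$ & $[2^{1/6},2^{1/4})$ & $[2^{1/4},\sqrt2)$ & $[\sqrt2,2)$ & $[2,\infty)$\\ \hline\hline
$\Q_2$ & $\cdots$ & $0$ & $0$ & $0$ & $2/3$ & $1$\\ \hline
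$\QS_2$, $\SQ_2$ & $\cdots$ & $4/11$ & $2/5$ & $1/2$ & $2/3$ & $1$\\ \hline
\end{tabular}
\caption{The exponents of the Euclidean quotient functions. The entries $0$ and $1$ are from \cite{mn}.}\label{tb}
\end{table}

To state the result for $\ell_p$, $1\le p<\infty$, put
$$
\sigma=2^{\min\{1/p,\,1-1/p\}},\qquad \tau=2/\sigma,\qquad b_k=2-2^{1-k}.
$$

\begin{theorem}\label{thm:p}
Let $1\le p<\infty$, $1<\alpha<2$, and let $k$ be a positive integer.
\begin{enumerate}
\item If $\alpha>\sigma$ and $\alpha^{k-1}<2<\alpha^k$, then
$$ n^{1/b_k}/\log n\lesssim\Q_p(\alpha,n)\le\QS_p(\alpha,n)\le\SQ_p(\alpha,n)\lesssim n^{1/b_k}.$$
\item If $\alpha^k<\sigma<\alpha^{k+1}$, then
$$ n^{1/(1+b_k)}/\log n\lesssim\QS_p(\alpha,n)\le\SQ_p(\alpha,n)\lesssim n^{1/(1+b_k)}.$$
\end{enumerate}
\end{theorem}

In particular the transition to proportional size occurs at $2$ for every finite $p$. This settles the range $p>2$, $2^{2/p}<\alpha<2$, which is marked as unknown in \cite[Table 3]{mn}. For subsets, the location of the threshold when $p>2$ is due to Charikar and Karagiozova \cite{ck}. We do not determine the correct logarithmic factors, nor the exponents at the transition points when $p\ne2$.

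Section~\ref{sec:upper} contains all the upper bounds. Sections~\ref{sec:large} and~\ref{sec:small} prove the lower bounds for $\alpha>\sigma$ and $\alpha<\sigma$, respectively. Section~\ref{sec:crit} treats the remaining case of Theorem~\ref{thm:main}, $\alpha=\sqrt2$.

\section{Upper Bounds}\label{sec:upper}

As in \cite{bfm,blmn,mn}, the examples start from random graphs. The argument of \cite{mn} finds a fixed obstruction in every large quotient. We use instead that very few metrics embed at all. For $p=2$ the next lemma is a standard consequence of the Johnson--Lindenstrauss lemma \cite{jl}; see \cite{ak} for sharp estimates. A discretized Mazur map reduces the general case to that one.

\begin{lemma}\label{lem:count}
For $\eta>0$ there is $K=K(p,\eta)$ such that for $s\ge2$ the matrices $(\|x_i-x_j\|_p^p)_{i,j\le s}$, with $x_i$ in the unit ball of $\ell_p$, can be divided into at most $s^{Ks}$ classes of diameter at most $\eta$ in the maximum norm.
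\end{lemma}

\begin{proof}
Fix a small $\e>0$ and let $\Gamma=\{\pm(1+\e)^j;\ j\in\mathbb Z\}$. Rounding the nonzero coordinates towards zero into $\Gamma$ changes each entry by $O(\e)$. Put $g(a,b)=|a-b|^p-|a|^p-|b|^p$, and note that $|g(a,b)|=O(\e)|a|^p$ if $|b|\le\e|a|$. Define a matrix $G$ on $\Gamma$ by $G(a,b)=g(a,b)/|ab|^{p/2}$ if $\e\le|a/b|\le1/\e$, and $G(a,b)=0$ otherwise. It is symmetric and has bounded absolute row sums, so its norm on $\ell_2(\Gamma)$ is bounded in terms of $p,\e$.

In $\ell_2(\ell_2(\Gamma))$ let $u_i=(|x_i(l)|^{p/2}e_{x_i(l)})_l$, a zero coordinate giving a zero component. Obtain $v_i$ by applying $G$ to each component of $u_i$. These vectors have norms bounded in terms of $p,\e$, and
$$
\|x_i-x_j\|_p^p=\|x_i\|_p^p+\|x_j\|_p^p+\langle u_i,v_j\rangle+O(\e).
$$
By \cite{jl} we can move the $2s$ vectors to dimension $C(p,\e)\log s$ while changing all their inner products by at most $\e$. At a further cost of $\e$ we can then move them to a fixed net of size $s^{C'(p,\e)}$. The net points, together with the numbers $\|x_i\|_p^p$ rounded to multiples of $\e$, determine the matrix up to $O(\e)$.
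\end{proof}

If all nonzero distances in a space lie in $[1,2]$, then the metric of each of its $SQ$ spaces is simply $d(U,V)$.

\begin{proposition}\label{prop:random}
Let $\alpha<\lambda$ and $\lambda^{k-1}\le2$. There is an $n$-point metric space with nonzero distances in $\{1,\lambda,\ldots,\lambda^{k-1}\}$, all of whose $SQ$ spaces that $\alpha$-embed into $\ell_p$ have at most $C(p,\alpha,\lambda,k)\,n^{1/b_k}$ points. In particular, $\SQ_p(\alpha,n)\lesssim n^{1/b_k}$ if $\alpha^{k-1}<2$.
\end{proposition}

\begin{proof}
We may assume that $k\ge2$. Write $b=b_k\in(1,2)$. Take $K$ from Lemma~\ref{lem:count} with $\eta<(\lambda^p-\alpha^p)/4^p$, let $B=32(K+4)$, and fix $\e>0$ with $2B\e^2<2/b-1$. Define
$$
s=\lceil An^{1/b}\rceil,\qquad a_i=(\e^2s)^{1-2^{-i}},\qquad q_i=\frac{B\log n}{sa_i},
$$
where the constant $A$ is so large that $sa_{k-1}>n$. Observe that $a_0=1$ and $a_{i+1}^2=\e^2sa_i$.

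Give the pairs in an $n$-point set independent uniform labels in $[0,1]$. For $0\le i\le k-2$ let $G_i$ be the graph of pairs with label at most $q_i$, so that $G_0\supseteq G_1\supseteq\cdots$. Set $d(x,y)=\lambda^j$, where $j$ is the number of these graphs which omit $xy$. Then $xy\in G_i$ if and only if $d(x,y)\le\lambda^{k-2-i}$.

Fix $i$ and a family $U_1,\ldots,U_s$ covering $N$ points. Let $H$ be the graph on $\{1,\ldots,s\}$ in which $uv$ is an edge if $G_i$ joins $U_u$ to $U_v$. Its edges are independent, with probabilities $\pi_{uv}=1-(1-q_i)^{|U_u||U_v|}$. If the family $\alpha$-embeds, it does so into a ball of radius $4$, with the edges of $H$ at distance at most $\alpha\lambda^{k-2-i}$ and the non-edges at distance at least $\lambda^{k-1-i}$. By Lemma~\ref{lem:count}, $H$ then belongs to a fixed list of at most $s^{Ks}$ graphs. Hence the family $\alpha$-embeds with probability at most
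$$
n^{KN}e^{-S},\qquad\text{where } S=\sum_{u<v}\min\{\pi_{uv},1-\pi_{uv}\}.
$$
We claim that $S\ge(K+4)N\log n$ in each of the following two cases.

\emph{All sizes $|U_u|$ lie in $[a_i,q_i^{-1/2}]$.} Here $x=q_i|U_u||U_v|\le1$, so $\pi_{uv}\ge x/2$ and $1-\pi_{uv}\ge e^{-2x}\ge x/8$. Also $N\ge sa_i$ and $|U_u|\le\sqrt{sa_i}\le N/2$. Therefore $S\ge q_iN^2/32\ge(K+4)N\log n$.

\emph{All sizes lie in $(q_i^{-1/2},a_{i+1}]$.} Here $\pi_{uv}\ge1/2$ and $1-\pi_{uv}\ge\exp(-2q_ia_{i+1}^2)=n^{-2B\e^2}$. So $S\ge\binom s2n^{-2B\e^2}$, which exceeds $(K+4)n\log n$ by the choice of $\e$.

At most $n^{2N}$ families $U_1,\ldots,U_s$ cover $N$ points. By the union bound there is an outcome in which no $\alpha$-embeddable family has $s$ members in any one of the above $2(k-1)$ size ranges. These ranges cover $[1,a_{k-1}]$, and fewer than $s$ members can be larger than $a_{k-1}$. Such a family therefore has fewer than $2ks$ members.
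\end{proof}

Below $\sigma$ we place copies of this space at many scales, in a variant of the metric composition of \cite{blmn}. We need the following inequality for points of $\ell_p$, which appears in the proof of \cite[Lemma 2.7]{mn}:
\begin{equation}\label{eq:star}
\sum_{i,j=1}^q\|x_i-x_j\|_p^p\le\tau^pq\sum_{i=1}^q\|x_i-z\|_p^p.
\end{equation}

\begin{proposition}
If $\alpha^k<\sigma$ then $\SQ_p(\alpha,n)\lesssim n^{1/(1+b_k)}$.
\end{proposition}

\begin{proof}
Let $\lambda=\sigma^{1/k}$, $L=\lceil n^{1/(1+b_k)}\rceil$ and $m=\lceil n/L\rceil$. Let $Y$ be the $m$-point space of Proposition~\ref{prop:random}, rescaled so that its distances lie in $[2\lambda^{1-k},2]=[\tau\lambda,2]$. On an $n$-point subset of $Y\times\{1,\ldots,L\}$ consider the metric
$$
d((x,i),(y,j))=\begin{cases}2^id_Y(x,y)&i=j,\\ 2^{\max\{i,j\}}&i\ne j.\end{cases}
$$
The level of a set $U$ is the least $i$ for which $U^\circ=\{y;\ (y,i)\in U\}$ is nonempty. If disjoint sets $U,V$ have levels $i>j$ then $d(U,V)=2^i$. If both have level $i$ then $d(U,V)=2^id_Y(U^\circ,V^\circ)$. These numbers satisfy the triangle inequality, so they are the distances in any $SQ$ space.

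Consider an $SQ$ space that $\alpha$-embeds. Its lowest level has $O(m^{1/b_k})$ members. If another level has $q$ members, apply \eqref{eq:star} to their images, with $z$ the image of a lower member. This gives $1-1/q\le(\alpha/\lambda)^p$, so $q=O(1)$. The total is $O(m^{1/b_k}+L)$.
\end{proof}

\begin{remark}\label{rem:iso}
For $n\ge3$ we have $\Q_2(1,n)=\SQ_2(1,n)=3$. Indeed, every $SQ$ space of the metric $d(i,j)=10^i+10^j$ on $\{1,\ldots,n\}$ is isometric to a subset. Take four points, with distances $r_i+r_j$ where $r_0<\cdots<r_3$. Put $c_i=1/r_i$ for $i\ge1$ and $c_0=-c_1-c_2-c_3$. Since $|c_0r_0|\le1/9$, we get $\sum_{i\neq j} c_ic_j(r_i+r_j)^2=2(\sum c_ir_i)^2-4\sum c_i^2r_i^2>0$. This cannot happen in Hilbert space.
\end{remark}

\section{Lower Bounds for Large Distortions}\label{sec:large}

We first develop the tools common to all the lower bounds.

\begin{lemma}\label{lem:hit}
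Let $H$ be a loopless digraph with $e$ arcs, and with in-degrees and out-degrees at most $D$. Label its vertices independently. Suppose that $u\ne v$ are labels such that every tail receives $u$ with probability at least $\pi$, and every head receives $v$ with probability at least $\pi'$. The probability that no arc goes from label $u$ to label $v$ is at most
$$\exp\left(-\frac{e\pi\pi'}{8(1+D\pi+D\pi')}\right).$$
\end{lemma}

\begin{proof}
Split the vertices in two so that at least $e/4$ arcs go from the first part to the second, and keep only these arcs. Each vertex now carries one relevant event, which we may assume has probability exactly $\pi$ or $\pi'$. The expected number of successful arcs is $\mu\ge e\pi\pi'/4$. The expected number of ordered pairs of successful arcs, possibly equal, which share a vertex is $\Delta\le\mu(1+D\pi+D\pi')$. Janson's inequality \cite[Section 2.2]{jlr} bounds the probability in question by $\exp(-\mu^2/(2\Delta))$.
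\end{proof}

The next lemma takes the place of the coloring lemma \cite[Lemma 4.1]{mn}, whose exponent is $1/k$. The idea of partitioning a subgraph of bounded degree at random is borrowed from work on complete partitions of graphs \cite{hkrs}.

\begin{lemma}\label{lem:aspect}
Let $t_0<\cdots<t_{k-1}$, and let $Y$ be a metric space with $2\le|Y|\le n$ and nonzero distances at least $t_0$. There is a family $\U$ in $Y$ with
$$|\U|\ge\max\left\{2,\ c(k)|Y|^{1/b_k}(\log n)^{1/b_k-1}\right\}$$
such that either all the distances $d(U,V)$ between its members lie in one interval $[t_{j-1},t_j]$, or $\U$ consists of singletons at distances at least $t_{k-1}$.
\end{lemma}

\begin{proof}
Let $s$ be a large integer and $\Lambda=200s^2\log s$. Let $G$ be a graph on at least $m$ vertices, where $\Lambda/s\le m\le\Lambda$. We claim that $G$ has either $s$ disjoint vertex sets, each two joined by an edge, or an independent set of size at least $m^2/(4\Lambda)$.

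Put $D=\lceil\Lambda/m\rceil\le s$, and let $H$ be a maximal spanning subgraph with degrees at most $D$. Every edge of $G$ between vertices of $H$-degree less than $D$ belongs to $H$, so these vertices induce a $D$-colorable graph. If they make up at least half of the vertices, we get an independent set of size at least $m/(2D)\ge m^2/(4\Lambda)$. Otherwise $H$ has at least $\Lambda/4$ edges. Label the vertices uniformly with $s$ labels. By Lemma~\ref{lem:hit}, two given label classes fail to be joined with probability at most $\exp(-\Lambda/(96s^2))<s^{-2}$. The claim follows.

Now let $m_j=4\Lambda(s/(4\Lambda))^{2^{j+1-k}}$. Then $m_{j+1}=m_j^2/(4\Lambda)$, $m_{k-1}=s$, and $\Lambda/s\le m_j\le\Lambda$ for $0\le j<k$ if $s$ is large in terms of $k$. Suppose that $|Y|\ge m_0$. For $j=1,\ldots,k-1$ apply the claim to the graph of distances at most $t_j$, on the independent set found at the preceding step (initially, on $Y$). We end with $s$ sets as required. Since $m_0\le800s^{b_k}(\log s)^{b_k-1}$, and any two points form a suitable family, the lemma follows.
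\end{proof}

To combine different scales without increasing the distortion, we leave a little room at a base point. From now on $\nu=1+n^{-2}$. Recall that finite subsets of $L_p$ embed isometrically into $\ell_p$.

\begin{definition}
In a metric space $(X,\rho)$ with base point $O$, a set $A\subseteq X\setminus\{O\}$ is \emph{admissible} if there is $f:A\to L_p$ such that for all distinct $u,v\in A$ and all $w\in A$,
$$
1\le\frac{\|f(u)-f(v)\|_p}{\rho(u,v)}\le\alpha,\qquad \nu\le\frac{\|f(w)\|_p}{\rho(w,O)}\le\frac\alpha\nu.
$$
\end{definition}

\begin{lemma}\label{lem:sum}
Suppose that $X\setminus\{O\}$ is the union of admissible sets $A_1,\ldots,A_L$, and $\rho(v,O)\le n^{-3}\rho(u,O)$ whenever $u\in A_i$, $v\in A_j$, $j<i$. Then $X$ $\alpha$-embeds into $L_p$.
\end{lemma}

\begin{proof}
Give the maps disjoint supports and send $O$ to $0$. For $u,v$ as in the statement, $\rho(u,v)=(1+O(n^{-3}))\rho(u,O)$ and $\|f(u)-f(v)\|_p=(1+O(n^{-3}))\|f(u)\|_p$. The factor $\nu$ absorbs these errors.
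\end{proof}

We mostly use regular simplices as images. For $q\ge2$ let $\zeta(q)=1/\tau$ if $p\ne2$, and $\zeta(q)=\sqrt{(1-1/q)/2}$ if $p=2$. Thus $1/2\le\zeta(q)\le1/\tau<1$. \emph{If $h\ge\zeta(q)t$, there are $q$ vectors in $L_p$ with norm $h$ and mutual distances $t$.} This is elementary for $p=2$, and is \cite[Lemma 4.7]{mn} otherwise. We refer to these vectors as a simplex of side $t$ and radius $h$.

We also separate scales in the following way. Let $\beta>1$ be a constant. From $N$ positive numbers, counted with multiplicity, one can keep $\gtrsim N/\log n$ which lie in intervals
\begin{equation}\label{eq:levels}
[r_i,\beta r_i),\qquad r_{i+1}\ge n^5r_i.
\end{equation}
Indeed, keep the intervals $[\beta^j,\beta^{j+1})$ with $j$ in the best residue class modulo $\lceil\log_\beta n^5\rceil$. We call $i$ the \emph{level}.

\medskip
Let $M$ be an $n$-point metric space. Write $r(x)=d(x,M\setminus\{x\})$ and $r(U)=\min_{x\in U}r(x)$. By \cite[Lemma 4.4]{mn} there is a set $T$ of at least $n/4$ points, each of which has a nearest neighbor outside $T$. Applying \eqref{eq:levels} to the numbers $r(x)$, $x\in T$, gives nonempty levels $T_i\subseteq T$ with $\sum|T_i|\gtrsim n/\log n$. Choose any family $\U_i$ in each $T_i$, and let $O$ consist of all the uncovered points of $M$. The metric of the resulting $Q$ space is
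\begin{equation}\label{eq:hub}
\rho(U,O)=r(U),\qquad\rho(U,V)=\min\{d(U,V),\,r(U)+r(V)\},
\end{equation}
because $d(U,O)=r(U)$ and every step out of $U$ costs at least $r(U)$. By Lemma~\ref{lem:sum} this $Q$ space $\alpha$-embeds as soon as each $\U_i$ is admissible.

\begin{proposition}
If $\alpha>\sigma$ and $\alpha^k>2$ then $\Q_p(\alpha,n)\gtrsim n^{1/b_k}/\log n$.
\end{proposition}

\begin{proof}
Let $\lambda=2^{1/k}$ and choose $\beta>1$ with $\beta^3\max\{\lambda,\sigma\}\le\alpha$. Obtain $\U_i$ from Lemma~\ref{lem:aspect} with $Y=T_i$ and $t_j=\lambda^jr_i$; if $|T_i|=1$ take $\U_i=\{T_i\}$. By \eqref{eq:hub} there is $t\le2r_i$ such that $t/\lambda\le\rho(U,V)\le\beta t$ for distinct $U,V\in\U_i$. A simplex of side $\beta t$ and radius $\beta^2\sigma r_i$ shows that $\U_i$ is admissible. Finally,
$$\sum_i|\U_i|\gtrsim\Big(\sum_i|T_i|\Big)^{1/b_k}(\log n)^{1/b_k-1}\gtrsim\frac{n^{1/b_k}}{\log n}.$$
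\end{proof}

\section{Lower Bounds for Small Distortions}\label{sec:small}

This section proves the following statement.

\begin{proposition}\label{prop:small}
If $\alpha^k<\sigma<\alpha^{k+1}$ then $\QS_p(\alpha,n)\gtrsim n^{1/(1+b_k)}/\log n$. If $k\ge1$ and $\alpha^{k+1}=\sqrt2$ then $\QS_2(\alpha,n)\gtrsim n^{1/(1+b_k)}/(\log n)^{3/2}$.
\end{proposition}

Fix an $n$-point metric space $M$, and let $s$ be the size of its largest $QS$ space which $\alpha$-embeds into $\ell_p$. We shall bound $n$ in terms of $s$.

\begin{definition}
A \emph{tower} is a sequence of families $\U_i$ in $M$, each with at least two members, together with numbers $t_i>0$ satisfying $t_{i+1}\ge n^4t_i$, such that:
\begin{itemize}
\item[(a)] $t_i/\alpha\le d(U,V)\le t_i$ for distinct $U,V\in\U_i$;
\item[(b)] $d(U,V)\ge\nu\zeta(|\U_i|)t_i/\alpha$ for $U\in\U_i$, $V\in\U_j$, $j<i$.
\end{itemize}
\end{definition}

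\begin{lemma}\label{lem:tower}
Every tower satisfies $\sum_i|\U_i|\lesssim s$.
\end{lemma}

\begin{proof}
Pick $W_i\in\U_i$ and let $O=\bigcup_i W_i$. We choose $\V_i\subseteq\U_i\setminus\{W_i\}$ inductively. Let $Z_i$ be the union of $W_1,\ldots,W_i$ and the members of $\V_1,\ldots,\V_{i-1}$. For $U\in\U_i\setminus\{W_i\}$,
$$t_i/4\le\nu\zeta(|\U_i|)t_i/\alpha\le d(U,Z_i)\le t_i.$$
So we can find $h_i\ge\nu\zeta(|\U_i|)t_i/\alpha$ and $\V_i$ with $|\V_i|\gtrsim|\U_i|$ such that $h_i\le d(U,Z_i)\le\sqrt\alpha h_i$ for $U\in\V_i$.

Let $\rho$ be the quotient metric of $\{O\}\cup\bigcup_i\V_i$. For $U\in\V_i$ we have $\rho(U,O)\le t_i$. Any step between $\V_i$ and the rest of the space costs at least $h_i$, and $2h_i\ge t_i/\alpha$. It follows that for $U\in\V_i$ and $V\in\V_i\setminus\{U\}$,
$$
h_i\le\rho(U,O)\le\sqrt\alpha h_i+t_{i-1},\qquad t_i/\alpha\le\rho(U,V)\le t_i,
$$
where $t_0=0$. A simplex of side $t_i$ and radius $\alpha h_i/\nu$ shows that $\V_i$ is admissible. Now apply Lemma~\ref{lem:sum}.
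\end{proof}

Matchings are one source of towers. Suppose we have $m\ge1$ disjoint pairs of length at most $t$, and all distances in their union are at least $r$. If $\binom q2\le m$, we can form $q$ sets by devoting a pair to each two of them and putting one endpoint in each. The distances in this \emph{matching family} lie in $[r,t]$, and we can take $q\ge\max\{2,\sqrt m\}$.

Fix a constant $\beta>1$ with $\beta^3\le\alpha$. Repeatedly remove a closest pair from $M$, and apply \eqref{eq:levels} to the lengths of the $\lfloor n/2\rfloor$ pairs obtained. An endpoint of a pair of level $i$ is at distance at least $r_i$ from every other endpoint of level $i$ or higher.

Consider the graph on $M$ which joins points at distance at most $4r_i$. A \emph{block} $B$ of level $i$ is the set of all level $i$ endpoints in a component $\widehat B$ of this graph, provided that this set is nonempty. Each block is a union of pairs. We say that $B$ is \emph{above} $B'$, and $B'$ is \emph{below} $B$, if $B'$ has lower level and $\widehat{B'}\subseteq\widehat B$. At most one block of each level is above a given block.

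As in the heavy path decomposition of a tree, give $B$ the rank $\lfloor\log_2|\widehat B|\rfloor$. Keep only the blocks of one rank, chosen so that they contain $N\gtrsim n/\log^2n$ pairs. From now on, blocks, pairs and levels are those that remain. Two blocks below $B$ cannot have disjoint components, since $B$ would then have larger rank. So the blocks below $B$ all lie in one component of a lower level. If $B$ has level $i$, we can therefore choose $z_B\in M$ such that for every point $y$ in a block $B'$ of lower level,
\begin{equation}\label{eq:center}
d(y,z_B)\le r_i/n^3\ \text{ if $B'$ is below $B$},\qquad d(y,B)>4r_i\ \text{ otherwise}.
\end{equation}
Put $h(x)=d(x,z_B)$ for $x\in B$, and define
$$\kappa=\tau\alpha,\qquad Y_B=\{x\in B;\ h(x)<\beta^2r_i/\kappa\}.$$
The nonzero distances in $Y_B$ lie between $r_i$ and $\beta^2(\sigma/\alpha)r_i\le\sigma r_i$.

\begin{lemma}\label{lem:few}
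There are at most $s$ levels, and $N\le\sum_B|Y_B|+O(s^2)$.
\end{lemma}

\begin{proof}
Take a pair $\{x_i,y_i\}$ of each level, named so that $h(x_i)\ge r_i/2$. By \eqref{eq:center}, $x_i$ is at distance at least $r_i/3$ from all the other chosen points. In the $QS$ space formed by the singletons $\{x_i\}$ and $O=\{y_1,y_2,\ldots\}$ we thus have $r_i/3\le\rho(\{x_i\},O)\le\beta r_i$. This space $\alpha$-embeds by Lemma~\ref{lem:sum}, which proves the first assertion.

Suppose that $m_i$ pairs of level $i$ miss all the sets $Y_B$. By \eqref{eq:center} their distance from the lower levels is at least $\beta^2r_i/\kappa-r_i/n^3\ge\nu\beta r_i/\kappa$. Their matching families therefore form a tower with $t_i=\beta r_i$. Hence $\sum\sqrt{m_i}\lesssim s$, and $\sum m_i\lesssim s^2$.
\end{proof}

We bound the sets $Y_B$ by means of a random antichain of blocks. The aspect ratio of a set is its diameter divided by its least nonzero distance, and is $1$ for a singleton. For $j\in\{k,k+1\}$ write $F_j=s^{b_j}(\log n)^{b_j-1}$.

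\begin{lemma}\label{lem:anti}
There is a constant $K$ with the following property. Let $g_i\ge1$, and for each block $B$ of level $i$ let $X_B\subseteq Y_B$ be a union of at most $g_i$ sets of aspect ratio at most $\alpha^j$. Let $w_i$ be the sum of $|X_B|$ over level $i$. Then the sum of those $w_i$ which exceed $Kg_iF_j$ is $O(s^2)$. In particular,
$$\sum_iw_i\lesssim s^2+F_j\sum_ig_i.$$
\end{lemma}

\begin{proof}
Let $B$ have level $i$, and let $P\subseteq Y_B$ have aspect ratio at most $\alpha^j$. Lemma~\ref{lem:aspect} gives a family in $B$ which satisfies (a) with some $t_i\in[r_i,2r_i]$ and has size $\gtrsim|P|^{1/b_j}(\log n)^{1/b_j-1}$. (If $|P|=1$, use the two endpoints of a pair.) This family is a tower by itself. Hence $|P|\lesssim F_j$, and so the size of the family is $\gtrsim|P|s/F_j$. Taking for $P$ the largest part of a nonempty $X_B$, we obtain such a family $\U_B$ with
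$$|\U_B|\gtrsim\frac{|X_B|s}{g_iF_j}.$$

Discard the levels with $w_i\le Kg_iF_j$ and let $W>0$ be the sum of the other $w_i$. Mark each block of level $i$ independently with probability $q_i=w_i/(2W)$. A marked block \emph{survives} if no block above it is marked. Since $\sum q_i=1/2$, this has probability at least $1/2$, conditionally on all the marks at the level of the block. Call $|X_B|$ the weight of $B$, and call $B$ \emph{light} if its weight is at most $\mu_i=q_iw_i$, and \emph{heavy} otherwise. We define a random, possibly empty, family $\U_i$ according to two cases.

Suppose that the light blocks of level $i$ have total weight at least $w_i/2$. Let $Z$ be the weight of the surviving light blocks. They contain at least $Z/2$ pairs, and we let $\U_i$ be the matching family of these pairs. We have $\E Z\ge\mu_i/4$. Comparison with the weight of the marked light blocks gives $\E Z^2\le2\mu_i^2$. By H\"older's inequality,
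$$
\E|\U_i|\gtrsim\E\sqrt Z\ge\frac{(\E Z)^{3/2}}{(\E Z^2)^{1/2}}\gtrsim\sqrt{\mu_i}\gtrsim q_i\sqrt W.
$$

Otherwise the heavy blocks have total weight at least $w_i/2$, and there are at most $1/q_i$ of them. Put $\U_i=\U_B$ if $B$ is the only marked heavy block of level $i$ and it survives. For each heavy $B$ this has probability at least $q_i(1-q_i)^{1/q_i}/2\ge q_i/8$. Hence
$$\E|\U_i|\gtrsim q_iw_is/(g_iF_j)\ge q_iKs.$$

No surviving block is above another, so by \eqref{eq:center} the nonempty $\U_i$ form a tower. Lemma~\ref{lem:tower} gives $\min\{\sqrt W,Ks\}\lesssim s$, with a constant independent of $K$. For large $K$ this means that $W\lesssim s^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Suppose first that $\sigma<\alpha^{k+1}$, and take $\beta$ so close to $1$ that $\beta^2\sigma/\alpha\le\alpha^k$. Lemma~\ref{lem:anti} applies with $X_B=Y_B$, $g_i=1$ and $j=k$. Together with Lemma~\ref{lem:few} it gives $N\lesssim s^2+sF_k\lesssim sF_k$. Thus $n\lesssim(s\log n)^{1+b_k}$, as required.

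Now let $p=2$ and $\alpha^{k+1}=\sqrt2$. The sets $Y_B$ have aspect ratio at most $\alpha^{k+1}$. Let $w_i$ be the sum of $|Y_B|$ over level $i$. By Lemma~\ref{lem:anti} with $j=k+1$, at the cost of $O(s^2)$ points we may restrict attention to levels with $w_i\le KF_{k+1}$.

Let $g_i$ be the largest size of a family of at least two sets of level $i$ endpoints which, for some $t_i\in[r_i,2r_i]$, satisfies (a), and satisfies (b) with respect to all blocks $V$ of lower level. Put $g_i=1$ if there is no such family. Lemmas~\ref{lem:tower} and~\ref{lem:few} give $\sum g_i\lesssim s$.

Fix $i$, and set $q=g_i+1$ and $\e=\min\{\beta-1,1/4\}/q$. Each $Y_B$ of level $i$ has at most one point with $h(x)<r_i/2$. Divide the other points of these sets into $O(q)$ layers, defined by $u\le h(x)<(1+\e)u$ with $r_i/2\le u<\beta^2r_i/\kappa$. In a given layer take a maximal collection of disjoint two-point sets of diameter at most $t=\kappa(1+\e)u\le\alpha r_i$. If there were $\binom q2$ of them, they would give a matching family of size $q$ satisfying (a). It would also satisfy (b), by \eqref{eq:center} and the estimate
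$$
\nu\zeta(q)t/\alpha=\nu(1+\e)u\sqrt{1-1/q}\le\nu\Big(1-\frac1{4q}\Big)u\le u-\frac{r_i}{n^3}.
$$
This contradicts the definition of $g_i$. So the collection covers fewer than $q^2$ points, which we delete. The remaining points of one layer and one block have distances between $t$ and $2(1+\e)u$. Their aspect ratio is therefore at most $2/\kappa=\alpha^k$.

What is left of each $Y_B$ is now a union of $O(g_i)$ sets of aspect ratio at most $\alpha^k$. By Lemma~\ref{lem:anti}, $O(sF_k)$ points are left in all. The number of deleted points is
$$
\lesssim\sum_i\min\{w_i,g_i^3\}\le\sum_ig_iw_i^{2/3}\lesssim sF_{k+1}^{2/3}.
$$
Since $2b_{k+1}/3=(2+b_k)/3\le b_k$, Lemma~\ref{lem:few} gives $N\lesssim s^{1+b_k}\log n$. Hence $n\lesssim s^{1+b_k}\log^3n$.
\end{proof}

\section{The Q Problem at Distortion $\sqrt2$}\label{sec:crit}

It remains to show that $\Q_2(\sqrt2,n)\gtrsim n^{2/3}/(\log n)^C$. We use the $Q$ space \eqref{eq:hub}, with $p=2$, $\alpha=\sqrt2$ and $\beta=1.01$. Fix a level $Y=T_i$, put $m=|Y|$, and rescale so that $1\le r(x)\le1.01$ on $Y$. Summing over the levels, we see that the following proposition completes the proof of Theorem~\ref{thm:main}.

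\begin{proposition}\label{prop:crit}
There is an admissible family in $Y$ of size $\gtrsim m^{2/3}/(\log n)^{14}$.
\end{proposition}

We need two criteria for admissibility. For $x\ne y$ define
$$E(x,y)=\max\{0,\ r(x)^2+r(y)^2-d(x,y)^2\}.$$

\begin{claim}\label{cl:sparse}
If $I\subseteq Y$ and $\sum_{y\in I\setminus\{x\}}E(x,y)\le1$ for every $x\in I$, then the singletons of $I$ form an admissible family.
\end{claim}

\begin{proof}
The matrix with diagonal entries $2r(x)^2$ and off-diagonal entries $E(x,y)$ has all its eigenvalues at least $1$. After $1/n$ is subtracted from every entry it is still a Gram matrix. The corresponding vectors have squared norms $2r(x)^2-1/n$. Their distances are $\sqrt2\min\{d(x,y),\sqrt{r(x)^2+r(y)^2}\}$, which lie in $[\rho(x,y),\sqrt2\rho(x,y)]$.
\end{proof}

\begin{claim}\label{cl:dense}
A family in $Y$ is admissible if $d(U,V)\le\sqrt2\max\{r(U),r(V)\}$ for each two of its members.
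\end{claim}

\begin{proof}
List the members so that $u_j=r(U_j)$ is nondecreasing, $1\le j\le q$, and put $u_{q+1}=1.2$. With orthonormal vectors $e_j,e_j'$ let
$$f(U_j)=u_je_j+\sum_{l=j}^q\sqrt{u_{l+1}^2-u_l^2}\;e_l'.$$
These vectors have norm $1.2$. For $l<j$ we have $\|f(U_l)-f(U_j)\|_2=\sqrt2u_j$, while $u_j\le\rho(U_l,U_j)\le\sqrt2u_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
We may assume that $m\ge(\log n)^{21}$, since otherwise one point suffices. Order $Y$ by nondecreasing $r(x)$.

\smallskip\noindent\emph{Step 1: a reserve.}
Among the last $\lceil m/2\rceil$ points take a maximal collection of disjoint pairs of length at most $1.3$. If there are fewer than $m/8$ pairs, apply Lemma~\ref{lem:aspect} to the unmatched points among them, of which there are at least $m/4$, with $k=2$, $t_0=1.3$ and $t_1=1.5$. The resulting family is large enough. It is admissible, either by a simplex of side $1.5$ and radius $1.2$ or by Claim~\ref{cl:sparse}. So we may assume that at least $m/8$ such pairs are in reserve.

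\smallskip\noindent\emph{Step 2: windows.}
Let $t=\lfloor(m/2)^{1/3}\rfloor$ and $g=\lfloor t/\log^6n\rfloor$. Cut the first $t^3$ points into $t$ consecutive runs of $t^2$ points. The width of a run is the oscillation of $r^2$ on it. At least half of the runs have width at most $1/t$. Hence there is $\omega\in[n^{-2},1/t]$ such that $\gtrsim t/\log n$ runs have width at most $\omega$ and, unless $\omega=n^{-2}$, at least $\omega/2$. Keep every third of these runs, and call them windows $1,\ldots,J$, in order. Thus $t/\log n\lesssim J\le t$. Unless $\omega=n^{-2}$, the values of $r^2$ on different windows differ by at least $\omega$.

Let $v_j$ be the minimum of $r$ on window $j$. Consider points $x,y$ of the windows, with $x$ preceding $y$ and $y$ in window $j$. Call $(x,y)$ \emph{hard} if $d(x,y)\le\sqrt2v_j$. Call it \emph{soft} if $x$ is also in window $j$ and $d(x,y)\le\sqrt2r(y)$. By the choice of the windows,
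\begin{equation}\label{eq:soft}
E(x,y)\le\begin{cases}2/t&\text{if $(x,y)$ is not hard},\\ n^{-2}&\text{if $(x,y)$ is neither hard nor soft}.\end{cases}
\end{equation}
There is an integer $P\asymp t^2/\log n$ such that in each window $j$ we can choose $g+P$ points $y$ for which $1+|\{x;\ (x,y)\text{ is soft}\}|$ lies in a common interval $[D_j,2D_j]$. The first $g$ of them are the \emph{anchors} of the window, and the other $P$ form its \emph{core}.

\smallskip\noindent\emph{Step 3: many hard pairs.}
Let $a\le J$ be a power of two. Call window $j$ \emph{$a$-poor} if $D_j\le ag\log^3n$. Divide the windows into at most $2J/a$ groups of at most $a$ consecutive windows. Consider the hard pairs whose two points lie in cores of $a$-poor windows of the same group. Let $H_a$ be a maximal digraph made of such pairs, with in-degrees at most $a$ and out-degrees at most $a\lceil\log^2n\rceil$. A core point of an $a$-poor window is \emph{$a$-deficient} if its in-degree is less than $a$.

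At most $JP/\log^2n$ points attain the bound on the out-degree. Let $A$ be the set of $a$-deficient points of one group which do not attain it. By maximality all hard pairs in $A$ belong to $H_a$, so there are at most $a|A|$ of them. There are at most $2at|A|/\log^3n$ soft pairs in $A$. Sample the points of $A$ independently with probability $1/(2a)$. Delete from the sample one point of each hard pair in it, and every point which belongs to more than $t/4$ soft pairs in it. The expected number of remaining points is at least
$$\frac{|A|}{2a}-\frac{|A|}{4a}-\frac{4|A|}{a\log^3n}\gtrsim\frac{|A|}a.$$
By \eqref{eq:soft}, Claim~\ref{cl:sparse} applies to them. So we are done unless $|A|\le aP/\log^2n$ for every $a$ and every group, which we now assume.

Summing over the groups and over $a$, only $O(JP/\log n)$ points are deficient for some $a$. Therefore at least $J/2$ windows are \emph{good}, in the sense that at least $P/2$ of their core points are deficient for no $a$.

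\smallskip\noindent\emph{Step 4: the family.}
For each anchor $y$ start a set $U_y=\{y\}$. Each non-anchor point of window $j$ independently joins at most one of these sets, as follows. It joins each set anchored in a window $j'<j$ with probability $1/(4(j-j')g\log n)$. If it is a core point, it joins each set anchored in window $j$ with probability $1/(2g)$. These probabilities add up to at most $1$. In every outcome $r(U_y)=r(y)$.

Let $y'$ be an anchor of window $j'$, and $y$ an anchor of a good window $j>j'$. Take the power of two with $a\le j-j'<2a$. Each non-anchor point of the windows $j-a+1,\ldots,j$ joins $U_{y'}$ with probability at least $\pi=1/(8ag\log n)$. We claim that, for an absolute constant $c>0$,
$$\Pr\big[d(U_{y'},U_y)>\sqrt2r(y)\big]\le e^{-c\log^2n}.$$
If window $j$ is not $a$-poor, then $(x,y)$ is soft for at least $D_j-1-g\gtrsim ag\log^3n$ non-anchors $x$. It is enough that one of them joins $U_{y'}$, and the claim follows. If window $j$ is $a$-poor, then at least $aP/2$ arcs of $H_a$ end in its core, and their tails are core points of the windows $j-a+1,\ldots,j$. It is enough that one of these arcs goes from $U_{y'}$ to $U_y$. Lemma~\ref{lem:hit}, with $\pi'=1/(2g)$ and $D=t\lceil\log^2n\rceil$, bounds the probability of failure by $e^{-S}$, where
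$$
S\gtrsim\frac{P/(g^2\log n)}{t\log^2n/g}\gtrsim\frac{t}{g\log^4n}\ge\log^2n.
$$

Keep the sets anchored in good windows. By the union bound there is an outcome in which the condition of Claim~\ref{cl:dense} holds whenever the two anchors lie in different windows. There remain at most $Jg^2\le m/8$ pairs of sets anchored in a common window. For each of them take a new pair from the reserve, and add one of its points to each of the two sets. This changes no $r(U_y)$, and brings the distance down to at most $1.3$. Claim~\ref{cl:dense} now gives an admissible family of size at least $Jg/2\gtrsim m^{2/3}/\log^7n$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{ak} N. Alon and B. Klartag. Optimal compression of approximate inner products and dimension reduction. In \emph{Proc. 58th FOCS}, 2017. arXiv:1610.00239.
\bibitem{blmn} Y. Bartal, N. Linial, M. Mendel and A. Naor. On metric Ramsey-type phenomena. \emph{Ann. of Math.} 162:643--709, 2005.
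\bibitem{bfm} J. Bourgain, T. Figiel and V. Milman. On Hilbertian subsets of finite metric spaces. \emph{Israel J. Math.} 55:147--152, 1986.
\bibitem{ck} M. Charikar and A. Karagiozova. A tight threshold for metric Ramsey phenomena. In \emph{Proc. 16th SODA}, 2005.
\bibitem{hkrs} M. M. Halld\'orsson, G. Kortsarz, J. Radhakrishnan and S. Sivasubramanian. Complete partitions of graphs. \emph{Combinatorica} 27:519--550, 2007.
\bibitem{jlr} S. Janson, T. {\L}uczak and A. Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem{jl} W. B. Johnson and J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.} 26:189--206, 1984.
\bibitem{mn} M. Mendel and A. Naor. Euclidean quotients of finite metric spaces. \emph{Adv. Math.} 189:451--494, 2004. Numbering as in arXiv:math/0406349.
\bibitem{milman} V. D. Milman. Almost Euclidean quotient spaces of subspaces of a finite-dimensional normed space. \emph{Proc. Amer. Math. Soc.} 94:445--449, 1985.
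\end{thebibliography}
\end{document}
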